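\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact Exponents for the Long-Time Correlator of Spins in a Disordered Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time correlator of two field-free spins in a random-field spin ring has been proposed as an order parameter for localization. Fits on 12 and 14 sites gave it an exponent close to 1 for every interaction strength and pair of spins tested. We prove that, apart from points where its slope vanishes, the correlator has exponent exactly 1 whenever either the size or the time is finite, at any interaction strength. We then remove both cutoffs in the non-interacting ring, where the transition is at zero disorder. There we prove that the exponent is $8/3$ for an odd separation of the spins and $10/3$ for an even one. More generally, the joint correlator of $m$ spins occupying $r$ sublattices has exponent $2m-2r/3$. The true exponent thus depends on the choice of spins, although the finite-size exponent does not.
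\end{abstract}

\maketitle

\section{Introduction}

A qubit is useful only while its surroundings leave its state intact. One way to extend this time is to make the surroundings so disordered that they fail to thermalize. Disorder localizes independent particles \cite{Anderson}, and it has been argued to do the same for interacting ones in the many-body localized (MBL) phase \cite{BAA,OH}. Spin correlators are natural probes of this phase, since they can be measured on a few sites \cite{TDS,Haldar}.

Mathematical work on MBL has concentrated on very strong disorder. Imbrie's construction \cite{Imbrie} assumes a bound on level attraction. Recent proofs \cite{DHH,Borgnia} use the same assumption, or replace it by heavy-tailed weak bonds. Rare localized segments, and the anomalous transport that they cause, have been established without it \cite{DGHP}. None of these results describes how the memory of a spin disappears as the disorder is lowered.

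Raman and Mukerjee \cite{RM} studied this question with two field-free ``special'' spins in a random-field ring. They fitted the long-time correlator of the pair to a power law above the apparent transition. The exponent was $1.10\pm0.04$ on 12 sites and $1.02\pm0.03$ on 14 sites. It was insensitive to the interaction, and to the separations $d=4,5,6$ that they compared. They read this as a hint of universality and left open whether it persists at larger sizes.

Without interactions, the disappearance of memory is a weak-disorder problem. For disorder strength $h$, the localization length is of order $h^{-2}$ inside the band and $h^{-2/3}$ at its edges \cite{PF,DG,SSB}. The work closest to ours is that of Luck \cite{Luck}, who showed by a scaling argument that edge states make the stationary return probability of one particle of order $h^{4/3}$. A correlator of several spins also involves exchange between the particles, which can cancel the contribution of these states.

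In this paper we determine the exponent in two settings. First, for every interaction strength, we show that the value 1 persists at all finite sizes, and also in the infinite chain at finite times. It is the exponent of a tangent line. Finite systems are generally expected to be smooth, but at infinite time this needs a proof, because level crossings can make the correlator of a single sample discontinuous. Second, without interactions, we prove matching upper and lower bounds on the infinite-time correlator that are uniform in the size. They give exponents which are different from 1 and depend on the sublattices that the spins occupy. We do not determine the exponent of the interacting chain when size and time are both infinite.

Section II defines the correlator and reduces its non-interacting form to one-particle eigenfunctions. Section III derives the exponents, using two estimates that are proved in Section IV. Section V tabulates the results, and Section VI discusses them.

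\section{Correlator of Special Spins in a Disordered Ring}

We use the model of Ref.~\cite{RM}, written for hard-core bosons on a ring with an even number $N$ of sites:
\begin{equation}
\hat H=\sum_x\left(b_x^\dagger b_{x+1}+b_{x+1}^\dagger b_x+Vn_xn_{x+1}+h_xn_x\right).
\end{equation}
Here $\sigma^z_x=2n_x-1$, and $V=2$ is the Heisenberg chain. The special spins occupy a set $S\subset\{-d,\dots,0\}$ of $m\ge2$ sites that includes $-d$ and $0$. Any two of them are at least three sites apart, and $N\ge 2d$. The fields are $h_x=h\omega_x$, where $\omega_x=0$ on $S$ and the other $\omega_x$ are independent and uniform on $[-1,1]$.

The initial state $\rho$ is the uniform mixture of the half-filled configurations in which all special spins are up. We measure $O=\prod_{x\in S}\sigma^z_x$ or, when $m=2$, $O=\vec\sigma_{-d}\cdot\vec\sigma_0$. With $\E$ the disorder average, put
\begin{equation}
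Q_N(t,h)=\E\tr[\rho\,O(t)],\qquad Q_N(h)=\lim_{T\to\infty}\frac1T\int_0^TQ_N(t,h)\,dt .
\end{equation}
For $O=\vec\sigma_{-d}\cdot\vec\sigma_0$, the function $Q_N(h)$ is the order parameter of Ref.~\cite{RM}. Positive constants $c,C$ may change from line to line. They may depend on $S$, but never on $N$ or $h$.

\subsection{Free-fermion form of the correlator}

At $V=0$, the Jordan--Wigner transformation \cite{LSM} maps the half-filled sector to free fermions with one-particle Hamiltonian
\begin{equation}
(H\phi)(x)=\phi(x+1)+\phi(x-1)+h_x\phi(x),\qquad \phi(x+N)=(-1)^{N/2-1}\phi(x).
\end{equation}
Let $E_a$ and $\phi_a$ be its eigenvalues and real eigenfunctions, orthonormal over one period. For a set $\mathbf a$ of $m$ indices, let $D_{\mathbf a}=\det[\phi_a(x)]_{a\in\mathbf a,\,x\in S}$.

\begin{lemma}\label{free}
At $V=0$, for either choice of $O$ and every $h>0$,
\begin{equation}\label{QD}
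\Big|Q_N(h)-\E\sum_{\mathbf a}D_{\mathbf a}^4\Big|\le C/N .
\end{equation}
\end{lemma}

\begin{proof}
The operator $(\prod_{x\in S}n_x)O(t)$ is a sum of boundedly many normal-ordered monomials of bounded degree in normalized fermion modes, with bounded coefficients. Consider one with $q$ creation and $q$ annihilation operators. In the uniform half-filled state, its expectation is a $q\times q$ determinant of overlaps times $\prod_{l<q}(N/2-l)/(N-l)$. In the uniform state on Fock space, it is the same determinant times $2^{-q}$. With an error $O(1/N)$, uniformly in time and in the fields, we may therefore replace $\rho$ by
\[
\rho'=2^{-N}\prod_{x\in S}(1+\sigma_x^z).
\]

This state is Gaussian. Its one-particle density matrix at time $t$ is $(1+UPU^\dagger)/2$, where $U=e^{-iHt}$ and $P$ projects on $S$. Wick's theorem and the Cauchy--Binet formula give
\begin{equation}\label{CB}
\Big\langle\prod_{x\in S}\sigma_x^z\Big\rangle=\left|\det\nolimits_S PUP\right|^2=\Big|\sum_{\mathbf a}D_{\mathbf a}^2\,e^{-it\sum_{a\in\mathbf a}E_a}\Big|^2 .
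\end{equation}
For $m=2$ the transverse terms vanish. Indeed, $\rho'$ has degree at most four in Majorana operators at all times. It is therefore trace-orthogonal to $\sigma^x_{-d}\sigma^x_0$ and $\sigma^y_{-d}\sigma^y_0$, which are products of $2d\ge6$ distinct Majorana operators.

It remains to show that the frequencies in Eq.~\eqref{CB} are almost surely distinct. Fix $q$, and take the product of the squared differences between sums of $E_a$ over distinct $q$-element sets. This is a polynomial in the fields, so it suffices to find one point where it is nonzero. Take $h_x=\lambda v_x$ off $S$, where the $v_x$ are distinct powers of 2 and $\lambda\to\infty$. There are $N-m$ eigenvalues $\lambda v_x+O(1)$. No two special sites share a neighbor, so second-order perturbation theory gives the others as
\[
-\lambda^{-1}(v_{x-1}^{-1}+v_{x+1}^{-1})+O(\lambda^{-2}),\qquad x\in S.
\]
Two sums differ at order $\lambda$ unless they contain the same large eigenvalues, and in that case they differ at order $\lambda^{-1}$. Taking $q=m$ and averaging Eq.~\eqref{CB} over time proves the lemma.
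\end{proof}

\section{Critical Exponents}

Following the fit in Ref.~\cite{RM}, we say that a function $Q$ has exponent $\beta$ at $h_c$ if $[Q(h)-Q(h_c)]/(h-h_c)^\beta$ has a finite nonzero limit as $h\downarrow h_c$.

\begin{theorem}\label{one}
Let $m=2$ and $O=\vec\sigma_{-d}\cdot\vec\sigma_0$, and let $V$ be arbitrary.

(a) Fix $0\le T_1<T_2<\infty$. For every $N$, and in the limit $N\to\infty$, the average of $Q_N(t,h)$ over $[T_1,T_2]$ is a non-constant entire function of $h$. It has exponent 1 at every $h_c$ outside a discrete set.

(b) For finite $N$, the infinite-time value $Q_N(h)$ is continuously differentiable for $h>0$. It has exponent 1 at every $h_c>0$, except at finitely many points and on finitely many intervals where it is constant.
\end{theorem}

\begin{theorem}\label{two}
Let $V=0$. Let $r\in\{1,2\}$ be the number of sublattices (even sites, odd sites) that meet $S$, and put
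\begin{equation}
\beta=2m-\tfrac23 r .
\end{equation}
There are $c,C,h_0>0$, depending only on $S$, such that for either choice of $O$,
\begin{equation}\label{main}
c\,h^\beta\le Q_N(h)\le C\,h^\beta\qquad\text{whenever } 0<h\le h_0 \text{ and } N\ge Ch^{-\beta}.
\end{equation}
In particular, $\langle\vec\sigma_{-d}\cdot\vec\sigma_0\rangle$ has $\beta=8/3$ for odd $d$ and $\beta=10/3$ for even $d$.
\end{theorem}

In the thermodynamic limit of the non-interacting ring, the order parameter is thus positive at arbitrarily weak disorder and vanishes as $h\to0$. The transition is at $h_c=0$, and its exponent is fixed by the two-sided bound \eqref{main}.

\subsection{Interaction potential: proof of Theorem \ref{one}}

(a) We use the one-dimensional commutator count that goes back to Araki \cite{Araki}. For complex $h$, write $\hat H$ as a sum of bond terms of norm at most $J=1+|V|+|h|$. In a nested commutator with $O$, each new bond must touch the arc that supports the previous ones. At most two bonds enlarge this arc. If there are $q$ enlargements in all, at most $d+1+q$ bonds lie inside it. The Taylor series of $O(t)$ is therefore dominated by
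\[
3\sum_{q,l\ge0}\frac{(2J|t|)^{q+l}}{q!\,l!}\,2^q(d+1+q)^l
=3\sum_{q\ge0}\frac{(4J|t|)^q}{q!}\,e^{2J|t|(d+1+q)}<\infty ,
\]
uniformly in $N$. Each Taylor coefficient of $Q_N(t,h)$ is a polynomial in $h$. It converges as $N\to\infty$, because $\rho$ converges locally. Hence $Q_N(t,h)$ and its limit are entire in $t$ and $h$.

Write $O=1-4\Pi$, where $\Pi$ projects on the singlet of the pair. Since $\Pi\rho=0$,
\[
\langle\Pi(t)\rangle=t^2\tr(\rho\hat H\Pi\hat H)+O(t^3).
\]
The coefficient is at least half the probability that site $1$ is initially empty, which is positive also as $N\to\infty$. By analyticity in $t$, the window average of $Q_N$ is strictly less than 1 for real $h$.

On the other hand, it tends to 1 as $h\to\infty$. The derivative of $n_0$ is a combination of the operators $X=b_0^\dagger b_{\pm1}$ and their adjoints. The norm of $[\hat H,X]+h_{\pm1}X$ is at most a constant $C_V$ independent of $N$ and the fields. Integrating in time gives
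\[
1-\langle n_0(t)\rangle\le C_V(1+t)\left(|h_1|^{-1}+|h_{-1}|^{-1}\right),
\]
and likewise at $-d$. Now use $\Pi\le(1-n_0)+(1-n_{-d})$ and bounded convergence. The window average is therefore non-constant, and its derivative has only isolated zeros.

(b) For fixed fields $\mathbf h\in\mathbb R^{n}$, $n=N-2$, the infinite-time value is
\[
F(\mathbf h)=\lim_{\eta\downarrow0}\eta\tr\big[\rho\,(\eta-i[\hat H,\cdot\,])^{-1}O\big].
\]
By Cramer's rule, the expression under the limit is a ratio of polynomials in $\eta$ and $\mathbf h$. It is bounded by 3. Take the lowest power of $\eta$ whose coefficient in the denominator is not identically zero. Wherever that coefficient is nonzero, $F$ is the ratio of the two coefficients of this power. Thus $F$ agrees almost everywhere with a bounded rational function, which we write in lowest terms as $\mathsf p/\mathsf q$.

The polynomial $\mathsf q$ has no factor $h_x-\lambda$ with $\lambda$ real. Otherwise $\mathsf p$ would be nonzero at some point of that hyperplane, and $\mathsf p/\mathsf q$ would be unbounded nearby. So $\mathsf q\ne0$ almost everywhere on each face of each cube $[-y,y]^n$. By dominated convergence, the integral $\Sigma(y)$ of $\mathsf p/\mathsf q$ over the surface of this cube is continuous in $y>0$. Therefore
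\[
Q_N(h)=(2h)^{-n}\int_{[-h,h]^n}\frac{\mathsf p}{\mathsf q}=(2h)^{-n}\int_0^h\Sigma(y)\,dy
\]
is continuously differentiable.

Finally, parameter integrals of integrable semialgebraic functions are finite sums of products of globally subanalytic functions and their logarithms \cite{CM}. They are therefore definable in the structure $\mathbb R_{\rm an,exp}$. In this structure, every definable subset of the line is a finite union of points and intervals \cite{vdDM}. This applies to the zero set of $Q_N'$, off which the exponent is 1. \qed

\subsection{Choice of special spins: proof of Theorem \ref{two}}

The value of $\beta$ has a simple origin. In the sum \eqref{QD}, a particle at a band edge costs a factor $h^{4/3}$, and a particle inside the band costs $h^2$. On $S$, states at the upper edge are nearly constant, and states at the lower edge nearly proportional to $(-1)^x$. These two patterns span a space of dimension $r$, so only $r$ particles can use the edges without a cancellation in the determinant. This suggests $\beta=\frac43r+2(m-r)$. The next two propositions make the count rigorous.

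For a vector $u$, let $I[u]=\sum_a\langle u,\phi_a\rangle^4$. We write $\|\cdot\|_p$ for the $L^p$ norm over the disorder.

\begin{proposition}\label{up}
Let $h$ be small, $N\ge h^{-8/3}$ and $1\le p<\infty$. For $x,y\in S$ with $x-y$ even,
\[
\|I[\delta_x]\|_p\le C_p\,h^{4/3},\qquad \|I[\delta_x-\delta_y]\|_p\le C_p\,h^2 .
\]
\end{proposition}

Given a wave number $k\in(0,\pi)$, put
\begin{equation}\label{defs}
E=2\cos k,\qquad s=\sin k,\qquad \xi=\frac{s^2}{h^2},\qquad \zeta_a=\phi_a(0)+i\,\frac{\phi_a(0)\cos k-\phi_a(1)}{s}.
\end{equation}

\begin{proposition}\label{low}
For each $\varepsilon>0$ there are $A,K_0,c>0$ with the following property. Suppose that $\xi|\sin2k|\ge K_0$ and $N\ge K_0\xi$, and let $W=(E-As/\xi,\,E+As/\xi)$. With probability at least $1-\varepsilon$, for every unit $z\in\mathbb C$ there is an eigenfunction with $E_a\in W$ such that
\[
|\zeta_a|^2\ge c/\xi,\qquad |\Re(\bar z\zeta_a)|\ge c|\zeta_a|,\qquad
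\max_{x\in S}|\phi_a(x)-\Re(e^{ikx}\zeta_a)|\le C\xi^{-1/2}|\zeta_a| .
\]
\end{proposition}

\textit{Upper bound.} Choose one site of $S$ on each occupied sublattice. In $D_{\mathbf a}$, subtract its column from the other columns of that sublattice. Then $D_{\mathbf a}=\det[\langle u_b,\phi_a\rangle]$, where $r$ of the vectors $u_b$ have the form $\delta_x$ and the other $m-r$ are differences at even distance. Expanding the determinant gives
\[
\sum_{\mathbf a} D_{\mathbf a}^4\le(m!)^3\prod_bI[u_b].
\]
H\"older's inequality and Proposition \ref{up} with $p=m$ bound the average by $Ch^{4r/3+2(m-r)}=Ch^\beta$.

\textit{Lower bound.} In $\mathbb R^S$, the first $r$ of the two vectors $e_1(x)=1$ and $e_2(x)=(-1)^x$ are independent. The vectors $\Re(e^{ikx}y)$, with $y\in\mathbb C$ and $0<k<\pi/2$, span $\mathbb R^S$, because a nonzero trigonometric polynomial cannot vanish on an interval. We can therefore complete $e_1,\dots,e_r$ to a basis with $m-r$ of them. By continuity, there are disjoint closed intervals $\mathcal I_1,\dots,\mathcal I_{m-r}\subset(0,\pi/2)$ of positive length and unit complex numbers $y_b$ such that
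\begin{equation}\label{det}
\left|\det\left[e_1,\dots,e_r,\Re(e^{ik_1x}y_1),\dots,\Re(e^{ik_{m-r}x}y_{m-r})\right]\right|\ge c
\quad\text{for all } k_b\in\mathcal I_b .
\end{equation}

Apply Proposition \ref{low} with $\varepsilon=1/(2m)$ to two kinds of window $W$. The edge windows belong to $k=K_0^{1/3}h^{2/3}$ and, if $r=2$, to $\pi-k$. They have $\xi\le Ch^{-2/3}$. The bulk windows belong to wave numbers in the $\mathcal I_b$. They have $\xi\le h^{-2}$ and width $O(h^2)$, so each $\mathcal I_b$ supplies at least $ch^{-2}$ disjoint ones. For small $h$, all these windows satisfy the hypotheses.

Select one bulk window for each $b$. With probability at least $1/2$, the proposition holds for these and for the $r$ edge windows together. In the edge windows take $z=1$. On $S$, the resulting eigenfunctions equal $\Re\zeta_a\,[e_1+o(1)]$ and, if $r=2$, $\Re\zeta_a\,[e_2+o(1)]$ as $h\to0$.

The bulk eigenfunctions are chosen one at a time. As a function of $y_1$, the determinant in Eq.~\eqref{det} has the form $\lambda\Re(\bar zy_1)$, with $|z|=1$ and $\lambda\ge c$. Take the eigenfunction supplied for this $z$, and replace $y_1$ by $\zeta_a/|\zeta_a|$. Equation \eqref{det} remains true with a smaller constant. Repeat this for $y_2,\dots,y_{m-r}$. For small $h$ we obtain a set $\mathbf a$ with
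\[
|D_{\mathbf a}|\ge c\prod_{a\in\mathbf a}|\zeta_a|\ge c\,h^{r/3}h^{m-r}.
\]
Different selections of windows give different sets $\mathbf a$, and there are at least $ch^{-2(m-r)}$ selections. Hence
\[
\E\sum_{\mathbf a}D_{\mathbf a}^4\ge c\,h^{-2(m-r)}h^{4r/3+4(m-r)}=c\,h^\beta .
\]
For $N\ge Ch^{-\beta}$ with $C$ large, the error in Lemma \ref{free} is less than half of this bound. \qed

\section{Eigenfunction Estimates}

\subsection{Pr\"ufer variables and spectral weight}

We use the modified Pr\"ufer variables of Pastur and Figotin \cite{PF}. Fix $k$ as in Eq.~\eqref{defs}, with $\xi\ge1$ and $N\ge2\xi+10$. For a real function $f$, put
\[
z_x=f(x)+i\,\frac{f(x)\cos k-f(x+1)}{s}.
\]
Then $f(x)=\Re z_x$, and $z_0=\zeta_a$ when $f=\phi_a$. If $f$ solves $f(x+1)+f(x-1)+h_xf(x)=E'f(x)$, substitution gives
\begin{gather}
z_x=w+i\epsilon_x\Re w,\qquad w=e^{ik}z_{x-1},\qquad \epsilon_x=(h_x+E-E')/s,\label{rec}\\
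f(x+1)-f(x-1)=-s\,(2\Im w+\epsilon_x\Re w).\label{grad}
\end{gather}
Each step is a rotation followed by a shear. With $\theta=\arg w$, the shear changes the angle by $\epsilon_x\cos^2\theta+O(\epsilon_x^2)$ when $\epsilon_x$ is small, and
\begin{equation}\label{mod}
|z_x|^2=|z_{x-1}|^2\left(1+\epsilon_x\sin2\theta+\epsilon_x^2\cos^2\theta\right).
\end{equation}
Read from right to left, $\bar z_x$ obeys the recursion that $w$ obeys from left to right. Estimates therefore hold in both directions.

Let $T_x(E')\in SL(2,\mathbb R)$ be the map $z_0\mapsto z_x$, and put $M=\max_{|x|\le\xi+2}\|T_x(E)\|$. At $E'=E$, the $\epsilon_x$ are independent, centered and bounded by $\xi^{-1/2}$. Thus $e^{-ikx}T_x(E)$ is a martingale in each direction. By Eq.~\eqref{mod}, each step multiplies $\E|z_x|^p$ by at most $1+C_p/\xi$. Doob's inequality gives
\begin{equation}\label{doob}
\E M^p\le C_p,\qquad \E\max_{|x|\le\ell}\|e^{-ikx}T_x(E)-1\|^2\le C\ell/\xi\quad(\ell\le\xi).
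\end{equation}
Changing $E$ to $E'$ inserts an extra shear of size $|E'-E|/s$ at each step. Since $\|T^{-1}\|=\|T\|$ in $SL(2,\mathbb R)$, we also have
\begin{equation}\label{duh}
\|T_x(E)^{-1}T_x(E')-1\|\le e^{M^2|x||E'-E|/s}-1\qquad(|x|\le\xi).
\end{equation}

The next lemma bounds spectral weight by the growth of solutions, in the spirit of Ref.~\cite{JL}.

\begin{lemma}\label{weight}
If $2/s\le\ell\le\xi$ and $\eta=s/\ell$, then
\[
\sum_a\frac{|\zeta_a|^2}{1+(E_a-E)^2/\eta^2}\le \frac{CM^2}{\ell}.
\]
\end{lemma}

\begin{proof}
Fix a smooth function $0\le\chi\le1$ that equals 1 on $[-\frac12,\frac12]$ and 0 outside $[-1,1]$. Let $f$ be a solution at energy $E$ with $|z_0|=1$. Put $\chi_x=\chi(x/\ell)$ and $g(x)=\chi_xf(x)$, regarded as a vector on the ring. Then
\begin{align*}
(H-E)g(x)={}&\tfrac12(\chi_{x+1}-\chi_{x-1})[f(x+1)-f(x-1)]\\
&+\tfrac12(\chi_{x+1}-2\chi_x+\chi_{x-1})[f(x+1)+f(x-1)].
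\end{align*}
By Eq.~\eqref{grad} and $\ell s\ge2$, this is $O(Ms/\ell)$. Hence
\begin{equation}\label{trial}
\|g\|^2\le CM^2\ell,\qquad\|(H-E)g\|^2\le CM^2s^2/\ell .
\end{equation}
Let $g_+$ and $g'_+$ be the restrictions of $g$ and $(H-E)g$ to $1\le x\le\ell+1$. Then $(H-E)g_+=g'_++f(1)\delta_0-f(0)\delta_1$. The inner product with $\phi_a$ gives
\[
s\Im(\bar z_0\zeta_a)=(E_a-E)\langle\phi_a,g_+\rangle-\langle\phi_a,g'_+\rangle .
\]
By the Cauchy--Schwarz inequality,
\[
\frac{s^2[\Im(\bar z_0\zeta_a)]^2}{1+(E_a-E)^2/\eta^2}\le\eta^2\langle\phi_a,g_+\rangle^2+\langle\phi_a,g'_+\rangle^2 .
\]
Sum over $a$, use Eq.~\eqref{trial}, and add the cases $z_0=1$ and $z_0=i$.
\end{proof}

\subsection{Proof of Proposition \ref{up}}

Put $\kappa=2h^{2/3}$. We split the spectrum at $|E|=2\sqrt{1-\kappa^2}$.

\textit{Inside the band.} For $\sigma=\kappa,2\kappa,4\kappa,\ldots\le1$, the energies with $\sigma\le\sin k<2\sigma$ form a set of length $O(\sigma^2)$. Cover it by at most $C\sigma^3/h^2$ intervals $[E-s/\xi,E+s/\xi]$ with centers in the set. Since $\xi s\ge8$, Lemma \ref{weight} applies with $\ell=\xi$. The sum of $|\zeta_a|^2$ over one interval is therefore at most $CM^2h^2/\sigma^2$.

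For an eigenfunction in that interval, $|\epsilon_x|\le1$. Equations \eqref{rec} and \eqref{grad} then give $|\phi_a(x)|\le C|\zeta_a|$ on $S$. They also give $|\phi_a(x)-\phi_a(y)|\le C\sigma|\zeta_a|$ when $x-y$ is even. By Eq.~\eqref{doob} and the triangle inequality, these energies contribute at most
\[
C_p\,\frac{\sigma^3}{h^2}\left(\frac{h^2}{\sigma^2}\right)^2=C_p\,\frac{h^2}{\sigma}
\]
to $\|I[\delta_x]\|_p$, and at most $C_ph^2\sigma^3$ to $\|I[\delta_x-\delta_y]\|_p$. The sums over $\sigma$ are $O(h^{4/3})$ and $O(h^2)$.

\textit{At and beyond the edges.} Let $\ell=\lfloor1/(4\kappa)\rfloor$. Define a polynomial of degree $\ell-1$ by $\Phi(2\cos k)=\sin(\ell k)/(\ell\sin k)$. It satisfies $|\Phi|\ge1/2$ at all the remaining energies. For $u$ supported on $S$, these energies therefore contribute at most $16\|\Phi(H)u\|^4$ to $I[u]$.

The vector $\Phi(H)u$ involves only the sites $|x|\le2\ell$. We may thus replace $H$ by $H'=H_0+h'$ on $\ell^2(\mathbb Z)$, where $H_0$ is the hopping term and $h'$ is the field restricted to these sites. Put $X=\max_x|\sum_{y\le x}h'_y|$. Summation by parts gives, for either sign,
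\[
|\langle f,h'f\rangle|\le2X\|f\|\,\|f(\cdot+1)\mp f\|\le\tfrac12\langle f,(2\mp H_0)f\rangle+2X^2\|f\|^2 .
\]
With $E_*=2+2X^2+\ell^{-2}$, it follows that
\begin{equation}\label{form}
E_*\mp H'\ge\tfrac12(2\mp H_0)+\ell^{-2}.
\end{equation}
In particular, the spectrum of $H'$ lies in $|E|\le2+2X^2$.

For $E=2\cos k$ we have $\Phi^2\le\min\{1,(\ell\sin k)^{-2}\}$ and $2-|E|\le2\sin^2k$. For $2<|E|\le2+2X^2$ we have $|\Phi|\le e^{\sqrt2\ell X}$. So $\Phi(E)^2(E_*-|E|)\le C\ell^{-2}e^{4\ell X}$ on the whole spectrum. Inverting Eq.~\eqref{form} now gives
\[
\|\Phi(H')u\|^2\le C\ell^{-2}e^{4\ell X}\sum_\pm\int_{-\pi}^{\pi}\frac{|\hat u(q)|^2\,dq}{1\mp\cos q+\ell^{-2}} .
\]
The integrals are $O(\ell)$ for $u=\delta_x$. They are $O(1)$ for a difference at even distance, since then $|\hat u(q)|\le d|\sin q|$. Because $\ell^3h^2\le1$, Hoeffding's maximal inequality bounds every moment of $e^{\ell X}$ by a constant. The two edge contributions are therefore at most $C_p\ell^{-2}=O(h^{4/3})$ and $C_p\ell^{-4}=O(h^{8/3})$. \qed

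\subsection{Proof of Proposition \ref{low}}

We first show that, at a fixed energy, solutions on a long arc are concentrated near its ends.

\begin{lemma}\label{conf}
Let $\xi|\sin2k|$ exceed a sufficiently large absolute constant, and let the fields on $x_1<x\le x_2$ be independent and uniform on $[-h,h]$. For $K\ge1$, with probability at least $1-CK^{-1/2}-Ce^{-c(x_2-x_1)/\xi}$, every solution at energy $E$ satisfies
\begin{equation}\label{confine}
\sum_{x=x_1}^{x_2}f(x)^2\le K\xi\left(|z_{x_1}|^2+|z_{x_2}|^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $v=\E\epsilon_x^2=1/(3\xi)$. Expanding Eq.~\eqref{mod} and averaging over $\epsilon_x$ alone gives
\[
\E\frac{|z_{x-1}|}{|z_x|}=1-v\left(\tfrac1{16}+\tfrac14\cos2\theta+\tfrac3{16}\cos4\theta\right)+O(v^{3/2}).
\]
Let $\psi$ be the trigonometric polynomial with harmonics $2$ and $4$ that solves
\[
\psi(\theta+k)-\psi(\theta)=\tfrac14\cos2\theta+\tfrac3{16}\cos4\theta .
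\]
It and its first two derivatives are $O(1/|\sin2k|)$. Put $Y_x=|z_x|^{-1}[1+v\psi(k+\arg z_x)]$. The terms linear in $\epsilon_x$ average to zero, and the oscillating terms cancel. Hence
\[
\E[Y_x\mid z_{x-1}]=Y_{x-1}-|z_{x-1}|^{-1}\left[\frac v{16}+O\Big(v^{3/2}+\frac{v^2}{|\sin2k|}\Big)\right]\le\Big(1-\frac v{32}\Big)Y_{x-1}.
\]
For a solution started at $x_1$ with fixed nonzero data, iteration yields
\begin{equation}\label{grow}
\E\left[\,|z_x|/|z_{x_2}|\ \big|\ \text{fields up to }x\right]\le Ce^{-c(x_2-x)/\xi}.
\end{equation}

Divide the arc into blocks of $\lceil\xi\rceil$ sites, counted from $x_2$. In each block, $\max|z_x|$ is at most $|z|$ at the right end times the largest norm of a transfer map from that end. This norm depends only on the fields in the block, and has bounded mean by Eq.~\eqref{doob}. Summing Eq.~\eqref{grow} over the blocks gives $\E(\|f\|/|z_{x_2}|)\le C\sqrt\xi$, where the norm is taken over the arc.

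By Markov's inequality, with the stated probability there is a solution $f_1$ with $|z_{x_2}|=1$, $|z_{x_1}|\le1/2$ and $\|f_1\|^2\le K\xi/8$. There is likewise a solution $f_2$ with the two ends exchanged. These two are independent. Any solution $\alpha_1f_1+\alpha_2f_2$ has $|\alpha_1|+|\alpha_2|\le2(|z_{x_1}|+|z_{x_2}|)$, which gives Eq.~\eqref{confine}.
\end{proof}

We now choose constants $M_0,A,\tau,K,K_0$, in that order.

\textit{Step 1: the window carries weight of order $1/\xi$.} Choose $M_0$ so that $M\le M_0$ with probability at least $1-\varepsilon/4$, and work on this event. For $A\ge1$ and $K_0\ge4A$, Lemma \ref{weight} applies with $\ell=\xi/A$ and gives
\begin{equation}\label{w1}
\sum_{E_a\in W}|\zeta_a|^2\le\frac{CM_0^2A}{\xi},\qquad
\sum_{E_a\notin W}\frac{|\zeta_a|^2}{(E_a-E)^2}\le\frac{CM_0^2\xi}{As^2}.
\end{equation}
Given a unit $z$, take the vector $g$ of Eq.~\eqref{trial} with $z_0=z$ and $\ell=\xi$. Expanding it in eigenfunctions gives
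\[
1=\sum_a\langle\phi_a,g\rangle\Re(\bar z\zeta_a).
\]
For $E_a\notin W$, write $\langle\phi_a,g\rangle=\langle\phi_a,(H-E)g\rangle/(E_a-E)$. By Eqs.~\eqref{trial} and \eqref{w1}, these terms sum to at most $CM_0^2A^{-1/2}$ in modulus. Fix $A$ so that this is at most $1/2$. The Cauchy--Schwarz inequality then gives, for every $z$,
\begin{equation}\label{w2}
\sum_{E_a\in W}[\Re(\bar z\zeta_a)]^2\ge\frac1{4\|g\|^2}\ge\frac{2c_1}{\xi},
\end{equation}
where $c_1>0$ depends only on $M_0$. It remains to exclude that this weight is shared among very many small terms.

\textit{Step 2: solutions are close to plane waves near the origin.} From now on let $\ell=\lfloor\tau\xi\rfloor$ and $\Lambda=\{1,\dots,\ell\}$. By Eqs.~\eqref{doob} and \eqref{duh}, we can fix a small $\tau<1$ such that, outside a further event of probability $\varepsilon/4$,
\begin{equation}\label{plane}
\|e^{-ikx}T_x(E')-1\|\le\tfrac1{100}\qquad\text{for all } |x|\le\ell,\ E'\in W .
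\end{equation}
For large $K_0$, both $\ell$ and $\ell s$ are large, and in particular $\ell>d$. The sum $\sum_\Lambda(1-\omega_x^2)$ has mean $2\ell/3$. The sum $\sum_\Lambda(1-\omega_x^2)e^{2ikx}$ has mean $O(1/s)$. Both have variance at most $\ell$. Outside a further event of probability $\varepsilon/4$, we therefore have $\sum_\Lambda(1-\omega_x^2)\cos^2(kx+\alpha)\ge\ell/4$ for every $\alpha$.

Let $\mathcal G$ be the event on which all the bounds so far hold. On $\mathcal G$, Eq.~\eqref{plane} gives
\begin{equation}\label{mass}
\mu_a:=\sum_{x\in\Lambda}(1-\omega_x^2)\phi_a(x)^2\ge\frac\ell5|\zeta_a|^2\qquad(E_a\in W).
\end{equation}

For large $K_0$, each $E'\in W$ also equals $2\cos k'$ with $|k'-k|\le A/\xi$. Replacing $k$ by $k'$ then changes each of $s$, $\xi$, $|\sin2k|$ and $|z_x|$ by at most a factor 2. We use this in the next two steps.

\textit{Step 3: spectral averaging.} We adapt Wegner's argument \cite{Wegner}, averaging over all of $\Lambda$ at once so that no power of $h$ is lost. Fix the fields outside $\Lambda$, and let $\E_\Lambda$ average over those inside. We claim that, for every Borel set $\mathcal B\subset W$,
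\begin{equation}\label{weg}
\E_\Lambda\sum_{E_a\in\mathcal B}\mu_a\le C\,\frac{\xi}{s}\,|\mathcal B| .
\end{equation}

Let $\mathcal N(E')$ count the eigenvalues above $E'$. For continuous $\gamma\ge0$ with compact support in $W$, first-order perturbation theory gives
\[
\partial_{\omega_x}\int\gamma\,\mathcal N\,dE'=h\sum_a\gamma(E_a)\phi_a(x)^2 .
\]
For the uniform distribution, integration by parts gives $\E[(1-\omega^2)F'(\omega)]=\E[2\omega F(\omega)]$. Summing over $x\in\Lambda$, we obtain
\begin{equation}\label{ibp}
h\,\E_\Lambda\sum_a\gamma(E_a)\mu_a
=\int\gamma\ \E_\Lambda\Big[\mathcal N\sum_{x\in\Lambda}2\omega_x\Big]dE'
\le2\sqrt\ell\int\gamma\,\sqrt{\operatorname{Var}_\Lambda\mathcal N}\,dE' .
\end{equation}

The variance is bounded by a constant. Cutting the two bonds at the ends of $\Lambda$ changes $\mathcal N$ by at most 2, and the count outside $\Lambda$ is then fixed. By Sturm's theorem, the count inside $\Lambda$ is the number of sign changes of the solution with $f(0)=0$. Use the Pr\"ufer variables of $k'$. The shear preserves $\Re z$, and the rotation crosses the imaginary axis at most once per step. So the count is the total Pr\"ufer angle divided by $\pi$, up to a bounded error. This angle is $\ell k'$, plus a martingale of variance $O(\ell/\xi)$, plus a remainder $O(\ell/\xi)$, and its variance is bounded.

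Since $\sqrt\ell/h\le\xi/s$, Eq.~\eqref{ibp} is the inequality of measures claimed in Eq.~\eqref{weg}.

\textit{Step 4: one eigenfunction is large.} Take $x_1=\ell$ and $x_2=N-d-1$. Let $\mathcal B$ be the set of energies in $W$ at which some solution violates Eq.~\eqref{confine}. This set depends only on fields outside $\Lambda$. Applying Lemma \ref{conf} at each $k'$ gives
\[
\E|\mathcal B|\le\delta|W|,\qquad\delta=CK^{-1/2}+Ce^{-cK_0}.
\]
Equations \eqref{mass} and \eqref{weg} now imply
\[
\E\Big[1_{\mathcal G}\sum_{E_a\in\mathcal B}|\zeta_a|^2\Big]\le\frac{CA\delta}{\tau\xi}.
\]
Choose $K$, and then $K_0$, so large that the right side is at most $\varepsilon c_1/(4\xi)$. With probability at least $1-\varepsilon$, the event $\mathcal G$ then holds and the sum over $\mathcal B$ is at most $c_1/\xi$.

On this event, the energies in $W\setminus\mathcal B$ contribute at least $c_1/\xi$ to Eq.~\eqref{w2}, for every $z$. Comparison with the first bound in Eq.~\eqref{w1} yields an eigenfunction with $E_a\in W\setminus\mathcal B$ and $|\Re(\bar z\zeta_a)|\ge c|\zeta_a|$. By Eq.~\eqref{plane}, it satisfies $|z_x|\le2|\zeta_a|$ for $-d-1\le x\le\ell$. By periodicity, the same bound holds at $x_2$. Equation \eqref{confine} therefore gives
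\[
1=\|\phi_a\|^2\le\left[4(\ell+d)+8K\xi\right]|\zeta_a|^2 ,
\]
so $|\zeta_a|^2\ge c/\xi$. Finally, $|\epsilon_x|\le2\xi^{-1/2}$ for large $K_0$. At most $d$ steps of Eq.~\eqref{rec} give the stated form of $\phi_a$ on $S$. \qed

\section{Table of Exponents}

Table \ref{tab} sets the proved exponents beside the fitted ones.

\begin{table}[h]
\caption{Exponent of the correlator. The value 1 holds outside the exceptional sets in Theorem \ref{one}. In the last three rows, the time is sent to infinity before the size.}\label{tab}
\begin{tabular}{|l|c|c|c|}\hline
Setting & $V$ & $\beta$ & Source\\\hline
Pair, fit at $N=12$ & $0.5$ to $3$ & $1.10\pm0.04$ & Ref.~\cite{RM}\\
Pair, fit at $N=14$ & $0.5$ to $3$ & $1.02\pm0.03$ & Ref.~\cite{RM}\\
Pair, finite time, $N\le\infty$ & any & $1$ & Theorem \ref{one}(a)\\
Pair, infinite time, $N<\infty$ & any & $1$ & Theorem \ref{one}(b)\\
Pair, odd $d\ge3$, $N\to\infty$ & $0$ & $8/3$ & Theorem \ref{two}\\
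Pair, even $d\ge4$, $N\to\infty$ & $0$ & $10/3$ & Theorem \ref{two}\\
$m$ spins on $r$ sublattices, $N\to\infty$ & $0$ & $2m-2r/3$ & Theorem \ref{two}\\\hline
\end{tabular}
\end{table}

\section{Conclusion and Discussion}

The exponent near 1 found in Ref.~\cite{RM} does persist at larger sizes, and its exact value there is 1. The same value occurs at a generic disorder strength, whether or not a transition is nearby. Its insensitivity to the interaction and to the pair of spins is therefore not evidence of universality.

The non-interacting ring shows what this finite-size exponent can miss. At a generic apparent transition point, the separations $d=4,5,6$ all give the exponent 1. At the true transition they give $10/3$, $8/3$ and $10/3$. For quantum memories this has a simple consequence: at weak disorder, a register spread over both sublattices retains a joint correlator larger, by a factor of order $h^{-2/3}$, than a register confined to one.

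Theorem \ref{two} also describes the limit $V\to0$ taken at fixed size. The proof of Lemma \ref{free}, with $q=N/2$, shows that the many-body spectrum at $V=0$ is almost surely simple, so $Q_N(h)$ is continuous in $V$ there. The exponent at fixed $V\ne0$ and infinite size remains open, as does the existence of an MBL phase in this ring. By Theorem \ref{one}, a numerical search for a nontrivial exponent must let both the size and the time grow as the fitting interval shrinks.

\end{document}
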